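\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\providecommand{\set}[1]{\{#1\}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Two-sided estimates for the Neumann Green function]
{Two-sided scale invariant estimates for the Neumann Green function without sign conditions}
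\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J08, 35J25; Secondary 35B45, 35B50}
\keywords{Neumann Green function, critical coefficients, torsion function, scale invariant estimates}

\begin{abstract}
We determine, up to multiplicative constants, the Neumann Green function of $Lu=-\dv(\mathbf A\nabla u+\vec bu)+\vec c\cdot\nabla u+du$ whenever it is positive. The lower order coefficients lie in critical Lorentz spaces, obey no sign or smallness condition, and enter the constants only through their norms. For an arbitrary invertible $L$ we prove weighted pointwise bounds, and weak type bounds whose constant, as a function of the pole, lies in every $L^p$ with $p<\infty$. Under the sign conditions of Kim and Sakellaris, we extend their estimates from Lipschitz domains to all domains that support the Sobolev inequality, and we isolate the dependence on $\int_\Omega d$ in a term of rank one. The assumptions on the domain in the first and third results are shown to be necessary.
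\end{abstract}
\maketitle

\section{Introduction}

This article concerns the size of the Green function $G(x,y)$ of the operator
\[
Lu=-\dv(\mathbf A\nabla u+\vec bu)+\vec c\cdot\nabla u+du
\]
with the boundary condition $(\mathbf A\nabla u+\vec bu)\cdot\nu=0$, in a domain $\Omega\subset\bR^n$ of finite measure, $n\ge3$. The coefficients are real and measurable, $\mathbf A\xi\cdot\xi\ge\lambda\abs\xi^2$ and $\abs{\mathbf A}\le\Lambda$ for some $\lambda,\Lambda>0$, and
\begin{equation}\label{coef}
\norm{\vec b}_{L^{n,q}}+\norm{\vec c}_{L^{n,q}}+\norm{d}_{L^{n/2,q}}\le M\quad\text{for some }1\le q<\infty .
\end{equation}
The choice $q=n$ allows all $\vec b,\vec c\in L^n$ and $d\in L^{n/2}$. Our hypotheses are invariant under dilations, so we normalize $\abs\Omega=1$ throughout.

Our starting point is the work of Kim and Sakellaris \cite{KS23}. They take $\Omega$ Lipschitz, $\vec b,\vec c\in L^n$ and $d\in L^{n/2}$, and they impose the sign condition $L^*1\ge0$, which formally means $d\ge\dv\vec c$ in $\Omega$ and $\vec c\cdot\nu\ge0$ on $\partial\Omega$. They construct $G$ and prove that
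\begin{equation}\label{weak}
\cN_G(y):=\norm{G(\cdot,y)}_{L^{\frac n{n-2},\infty}(\Omega)}+\norm{\nabla G(\cdot,y)}_{L^{\frac n{n-1},\infty}(\Omega)}+\norm{G(\cdot,y)}_{L^{\frac{n-1}{n-2},\infty}(\partial\Omega)}
\end{equation}
is bounded. If $L1\ge0$ as well, they obtain $\abs{G(x,y)}\le C\abs{x-y}^{2-n}$. When $\delta=\int_\Omega d$ is positive, their constants depend on a lower bound for $\delta$.

Our first aim is a two-sided pointwise estimate that needs neither sign condition. We assume only that $L$ satisfies the maximum principle, that is, $L^{-1}$ exists and preserves positivity. Let $\phi$ and $\phi^*$ be the torsion functions, defined by $L\phi=L^*\phi^*=1$, and let $T=\int_\Omega\phi=\int_\Omega\phi^*$. Theorem~\ref{twosided} states that
\begin{equation}\label{main}
G(x,y)\approx\phi(x)\,\phi^*(y)\left(\frac1T+\int_{\rho(x,y)}^\infty\frac{s^{1-n}\,ds}{\phi_{B(y,s)}\,\phi^*_{B(y,s)}}\right).
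\end{equation}
Here $\rho$ is the inner distance, which in a Lipschitz domain is comparable to $\abs{x-y}$, and subscripts denote averages over balls. The constants involve $\vec b,\vec c,d$ only through $M$ and $q$. In particular, they do not deteriorate as $L$ approaches a noninvertible operator. The weights cannot be omitted, since they may be unbounded (Example~\ref{exlog}).

Our second aim is to dispense with positivity too. For every invertible $L$, Theorem~\ref{invertible} gives a weighted pointwise upper bound and shows that $\norm{\cN_G}_{L^p(\Omega)}\le C$ for all $p<\infty$, where $C$ now depends also on $p$ and $\norm{L^{-1}}$. This fails in general for $p=\infty$. Under the maximum principle, Corollary~\ref{character} gives necessary and sufficient conditions for each of the two estimates of \cite{KS23}.

Finally, we return to the sign conditions in Theorem~\ref{signed}. We show that $G=N+\phi(x)\phi^*(y)/T$, where $N$ satisfies the estimates of \cite{KS23} with constants independent of $\delta$. When $\delta=0$, $N$ is their Green function. Under both sign conditions we obtain $G\le C(\abs{x-y}^{2-n}+\delta^{-1})$.

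For these last estimates, $\Omega$ need only support the Sobolev--Poincar\'e inequality (the boundary term in \eqref{weak} is always omitted if $\Omega$ is not Lipschitz). The first two results also use the Poincar\'e inequality on inner balls. In the Appendix we show that the former inequality is necessary for the boundedness of $\cN_G$, that both are necessary for \eqref{main}, and that neither estimate extends to $q=\infty$.

The main tool is a comparison between solutions and positive supersolutions (Proposition~\ref{compare}), which takes the place of local boundedness. We prove it by duality, after adding a potential on a shell where the coefficients are small. Adding such a potential at each scale, and removing them one at a time, produces the integral in \eqref{main}.

For Neumann and Robin functions without lower order terms, see \cite{CK13,HS25,DDEFMM}; the Neumann problem with a drift is studied in \cite{DV09}. For the Dirichlet problem with critical coefficients, upper bounds under a sign condition are proved in \cite{KS19,Mou19,Sak21}. The pointwise bounds there require more than $\vec b-\vec c\in L^n$, for instance $\vec b-\vec c\in L^{n,1}$. Divergence free drifts are treated in \cite{MP26}. For Schr\"odinger operators, bounds of exponential type are given in \cite{GH08,FNV14}, and weighted bounds for inverse square potentials in \cite{MS04}. Expressions similar to \eqref{main} occur for degenerate equations in \cite{FJK82} and for nondivergence equations in \cite{Esc00}. We know of no earlier two-sided estimate for the class \eqref{coef}. Borrowed techniques are credited where they are used.

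\section{Preliminaries}
\subsection{Definitions}
Let $H=W_1^2(\Omega)$, with $\norm u_H^2=\norm u_2^2+\norm{\nabla u}_2^2$, and let $2^*=\frac{2n}{n-2}$. We write $u_E=\fint_Eu$. Norms without a subscript are those of $H^*$ or of operators from $H^*$ to $H$. Pointwise relations are understood almost everywhere.

The inner distance $\rho(x,y)\ge\abs{x-y}$ is the infimum of the lengths of curves joining $x$ and $y$ in $\Omega$, and $D=\sup\rho$. A ball is a set $B=B(o,r)=\set{x\in\Omega:\rho(x,o)<r}$ with $o\in\Omega$, and $aB=B(o,ar)$. Since $\abs{\nabla\rho(\cdot,o)}\le1$, functions of $\rho(\cdot,o)$ serve as cutoffs. Until the Appendix we always assume
\begin{equation}\tag{S}\label{S}
\norm{u-u_\Omega}_{2^*}\le C_S\norm{\nabla u}_2\quad\text{for all }u\in H.
\end{equation}
Where indicated, we also assume
\begin{equation}\tag{P}\label{P}
\int_B\abs{u-u_B}^2\le C_Pr^2\int_{C_PB}\abs{\nabla u}^2\quad\text{for all $u\in H$ and all }B=B(o,r).
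\end{equation}
John domains satisfy \eqref{S}; see \cite{HaK00}. Bounded inner uniform domains, and in particular bounded Lipschitz domains, satisfy both conditions; see \cite{GS11}.

Unless stated otherwise, $C$ and the constants in $\lesssim$ and $\approx$ depend only on $n,\lambda,\Lambda,q,M,C_S$, on $C_P$ if \eqref{P} is assumed, and on the Lipschitz character if a boundary norm appears.

Define $L,L^*:H\to H^*$ by $\ip{Lu,v}=\ip{L^*v,u}=\fa(u,v)$, where
\[
\fa(u,v)=\int_\Omega\mathbf A\nabla u\cdot\nabla v+u\,\vec b\cdot\nabla v+v\,\vec c\cdot\nabla u+duv .
\]
This form is bounded by Lemma~\ref{split}. Every statement about $L$ has a counterpart for $L^*$, which we use freely. Inequalities in $H^*$ are tested against nonnegative functions in $H$. A relation holds \emph{in} a set $E$ if it holds against test functions vanishing outside $E$. Thus $\abs{Lu}\le f$ in $E$ means that $\abs{\fa(u,\varphi)}\le\int f\abs\varphi$ for all such $\varphi\in H$. Test functions need not vanish on $\partial\Omega$, so these relations include the boundary condition.

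\subsection{Consequences of the Sobolev inequality}
The following facts are standard.

\begin{lemma}\label{geometry}
We have $D\approx1$, and $\abs{B(o,r)}\approx r^n$ for $r\le D$. The embedding $H\subset L^2$ is compact. If $u\in H$ vanishes on a set of measure at least $\frac12$, then $\norm u_H\le C\norm{\nabla u}_2$.
\end{lemma}
\begin{proof}
The upper volume bound is clear, and it gives $D\gtrsim1$. Let $\theta(r)=r^{-n}\abs{B(o,r)}$. Applying $\norm u_{2^*}\le C\norm u_H$ to a cutoff gives $\theta(r)\ge c_0\theta(r/2)^{1-2/n}$ for $r\le1$. Since $\theta$ is constant for small $r$, iteration yields $\theta(r)\ge c_0^{n/2}$. Hence there are boundedly many disjoint balls of radius $1$, and connectedness gives $D\le C$. Compactness follows from the interior Rellich theorem and the bound in $L^{2^*}$. In the last assertion, $\abs{u_\Omega}\le C\norm{u-u_\Omega}_2$, and \eqref{S} applies.
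\end{proof}

Fix $r_0=r_0(n)$ so that a Euclidean ball of radius $2r_0$ has measure $\frac14$. If $B=B(o,r)$ and $r\le r_0$, then $\abs{2B}\le\frac14$, so $\rho(\cdot,o)$ takes every value in $[0,2r]$. By H\"older's inequality, for $r\lesssim1$,
\begin{equation}\label{holder}
\norm u_{L^2(B)}\le Cr\norm u_H,\qquad\abs u_B\le Cr^{1-n/2}\norm u_H,\qquad\norm{f\chi_B}\le Cr^{1+n/2}\norm f_\infty .
\end{equation}
In particular, multiplication by a cutoff adapted to a ball is bounded on $H$, uniformly in the ball.

We use two results valid in doubling metric measure spaces, with constants depending only on the doubling constant and on those in the hypotheses \cite[Chapter 3]{BB11}. The John--Nirenberg lemma says that if $\fint_{B'}\abs{v-v_{B'}}\le C$ for all balls $B'\subset5B$, then $\fint_Be^{p_0\abs{v-v_B}}\le C'$ for some $p_0>0$. Gehring's lemma says that if $h\ge0$, $p>1$ and $(\fint_Bh^p)^{1/p}\le Ch_B$ for all balls, then $(\fint_Bh^{p_1})^{1/p_1}\le C'h_{C'B}$ for some $p_1>p$.

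\subsection{The splitting lemmas}
Set $W=\abs{\vec b}^2+\abs{\vec c}^2+\abs d$, so that $\norm W_{L^{n/2,q}}\le C$. For measurable $E$, let $\omega(E)$ be the least constant such that $\int_EWu^2\le\omega(E)\norm u_H^2$ for all $u\in H$. For $k\in\mathbb Z$ let
\[
u^{(k)}=\min\bigl((u-2^k)^+,2^k\bigr).
\]
Then $\sum_ku^{(k)}=u^+$, and $u\le4u^{(k-1)}$ on $\set{2^k<u\le2^{k+1}}$. Hence
\begin{equation}\label{levels}
\sum_k\norm{u^{(k)}}_H^2\le\norm{u^+}_H^2\le16\sum_k\norm{u^{(k)}}_H^2 .
\end{equation}
The next lemma is our form of the splitting method of Bottaro and Marina \cite{BM73}; see also \cite{Mou19,KS23}.

\begin{lemma}\label{split}
Let $\eps>0$.
\begin{enumerate}[(a)]
\item $\omega(E)\le C\norm{W\chi_E}_{L^{n/2,\infty}}$, and $\omega(\set{W>t})\to0$ as $t\to\infty$.
\item In any family of disjoint sets, at most $C(\eps)$ sets satisfy $\omega(E)>\eps$.
\item There is a set $E$ with $\norm{W\chi_E}_{L^{n/2,1}}\le C(\eps)$ and $\omega(\Omega\setminus E)\le\eps$.
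\end{enumerate}
\end{lemma}
\begin{proof}
For $u\ge0$, Maz'ya's truncation argument gives
\[
\int_EWu^2\le C\norm{W\chi_E}_{L^{n/2,\infty}}\sum_k4^k\abs{\set{u>2^{k+1}}}^{2/2^*},
\]
and the sum is at most $\sum_k\norm{u^{(k)}}_{2^*}^2\le C\norm u_H^2$. The numbers $a_k=2^k\abs{\set{W>2^k}}^{2/n}$ satisfy $\sum a_k^q\le C$, and $\omega(\set{W>2^j})\le C\sup_{k\ge j}a_k$. This proves (a).

If $\omega(E)>\eps$, then $2^k\abs{E\cap\set{W>2^k}}^{2/n}>\eps/C$ for some $k$. At most $C\eps^{-q}$ values of $k$ can occur, and each occurs for at most $(Ca_k/\eps)^{n/2}$ disjoint sets. This proves (b).

For (c), let $E$ be the union of the sets $\set{2^k<W\le2^{k+1}}$ for which $a_k>\eps'$. Then $\norm{W\chi_E}_{L^{n/2,1}}\le C(\eps')$ and $\abs{\set{W>2^k}\setminus E}\le\sum_{j\ge k}(\eps'2^{-j})^{n/2}$. So $\omega(\Omega\setminus E)\le C\eps'$, and we take $\eps'=\eps/C$.
\end{proof}

Next we select a shell on which the coefficients are small, a device due to Safonov \cite{Saf10} and used in \cite{NU12}. In statements involving a function $U$, the constants depend also on a bound for $\norm U_{L^{n/2,q}}$.

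\begin{lemma}\label{shell}
Let $B=B(o,r)$, $r\le r_0$, and $0\le U\in L^{n/2,q}$. There are a shell $\Sigma=\set{t\le\rho(\cdot,o)<t'}\subset2B\setminus B$ with $\abs\Sigma\approx r^n$, and cutoffs $0\le\eta,\xi\le1$ with gradients bounded by $C/r$, with the following properties.
\begin{enumerate}[(a)]
\item $\eta=1$ where $\rho(\cdot,o)\le t$ and $\eta=0$ where $\rho(\cdot,o)\ge t'$, while $\xi=1$ on $\Sigma$ and $\xi=0$ outside $2B\setminus B$.
\item If $\kappa\ge0$ is a constant and $\abs{Lu}\le\kappa+(U+r^{-2})\abs u$ in $2B\setminus B$, or if the same holds with $L^*$, then
\[
\norm{\xi u}_H\le Cr^{n/2-1}\bigl(\abs u_{2B}+\kappa r^2\bigr).
\]
\item For all $u,v\in H$,
\[
\abs{\fa(\eta u,v)-\fa(u,\eta v)}+r^{-2}\int_\Sigma\abs{uv}\le C\norm{\xi u}_H\norm{\xi v}_H .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Use Lemma~\ref{split} with $W+U$ in place of $W$. Divide $2B\setminus B$ into more than $C(\eps)$ shells of equal width $3\theta r$. One of them, $\tilde\Sigma$, has $\omega(\tilde\Sigma)\le\eps$. Let $\Sigma$ be its middle third, which contains a ball of radius $\theta r/2$, and take $\eta$ as in (a). Let $\zeta$ be a cutoff equal to $1$ on $\Sigma$ and to $0$ outside $\tilde\Sigma$, and put $\xi=\zeta^{1+n/2}$.

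In (b), testing with $\xi^2u$ and using Cauchy's inequality gives
\[
\norm{\xi u}_H^2\le C_1\eps\norm{\xi u}_H^2+C(\theta r)^{-2}\norm{\zeta^{n/2}u}_2^2+C\kappa^2r^{n+2},
\]
with $C_1$ independent of $\eps$. Fix $\eps=1/(2C_1)$. By H\"older's inequality,
\[
\norm{\zeta^{n/2}u}_2\le\norm{\xi u}_{2^*}^{n/(n+2)}\norm u_{L^1(2B)}^{2/(n+2)},
\]
and (b) follows from \eqref{S} and Young's inequality. For (c), write
\[
\fa(\eta u,v)-\fa(u,\eta v)=\int_\Sigma u\,\mathbf A\nabla\eta\cdot\nabla v-v\,\mathbf A\nabla u\cdot\nabla\eta+uv\,(\vec c-\vec b)\cdot\nabla\eta .
\]
On $\Sigma$ we may replace $u,v$ by $\xi u,\xi v$. Now use \eqref{holder} and $\omega(\Omega)\le C$.
\end{proof}

\subsection{The main estimate}
A positive supersolution need not be bounded away from zero. The following substitute for the weak Harnack inequality will suffice; compare the reverse Moser estimate in \cite{Sak21b}.

\begin{lemma}\label{harnack}
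Let $0<s\le\infty$ and $0\le f\in L^\infty$. Suppose that $0\le u\in H$, $u\not\equiv0$, and $Lu+s^{-2}u\ge f$. Let $B$ be a ball of radius $r\le2s$.
\begin{enumerate}[(a)]
\item We have $u>0$, $\log u\in H$, and $\int_Bf/u\le Cr^{n-2}$.
\item Suppose that \eqref{P} holds, or that $B=\Omega$ and $s=\infty$. Then
\[
\fint_B(u_B/u)^p\le C(p)\quad\text{for all }p>0.
\]
If $B=\Omega$ and $s=\infty$, then also $\norm{(u_\Omega/u)^p}_H\le C(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $r\le2D$. The function $u+\eps$ satisfies the same inequality, with $\vec b$ and $d$ multiplied by $u/(u+\eps)$. We first work with $u+\eps$, which we rename $u$, and put $v=\log u$.

Let $g>0$ be bounded and Lipschitz on $[\log\eps,\infty)$, with $\theta g\le g-g'\le g/\theta$ for some $\theta>0$, and let $\eta$ be a cutoff. Writing $g$ for $g(v)$, we have
\[
\fa(u,\eta^2g/u)=\int_\Omega(\mathbf A\nabla v+\vec b)\cdot\bigl(2\eta g\nabla\eta-\eta^2(g-g')\nabla v\bigr)+(\vec c\cdot\nabla v+d)\,g\eta^2 .
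\]
Hence
\begin{equation}\label{logcac}
\int_\Omega g\eta^2\bigl(\abs{\nabla v}^2+f/u\bigr)\le C(\theta)\int_\Omega g\bigl(\abs{\nabla\eta}^2+(W+s^{-2})\eta^2\bigr).
\end{equation}
With $g=1$, we get $\int_{B'}(\abs{\nabla v}^2+f/u)\le C(r')^{n-2}$ for balls $B'$ of radius $r'\lesssim s$. With $g=\eta=1$, we get a bound for $\norm{\nabla v}_2$ independent of $\eps$. As $\eps\to0$, $v$ stays bounded on a fixed set of positive measure, and hence in $H$ by \eqref{S}. This proves (a).

For (b), let $z=v-v_B$ and $0<p<1$, or let $z=v_B-v$ and $p>0$. We claim that
\begin{equation}\label{revhol}
\norm{e^{pz}}_{L^{\frac n{n-2},\infty}(B)}\le C(p)\,I,\qquad I=r^{-2}\int_{2B}e^{pz}.
\end{equation}
Fix $\alpha>p$, with $\alpha<1$ in the first case. Let $\eta$ be a cutoff equal to $1$ on $B$ and to $0$ outside $2B$. For $k\in\mathbb Z$ set $E_k=\set{k\le z<k+1}$ and
\[
\beta_k=\inf\set{\norm\varphi_H^2:\varphi\ge\eta\text{ on }\set{z\ge k}},\qquad X_k=\sup_{j\le k}e^{pj}\beta_j .
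\]
The sequence $\beta_k$ is bounded and nonincreasing. So $X_k\le e^pX_{k-1}$, and $X_k\to0$ as $k\to-\infty$. Also $\int_{E_j}W\eta^2\le\omega(E_j)\beta_j$.

The function $g=\min(e^{\alpha(z-k)},e^{(k-z)/2})$ is admissible in \eqref{logcac}, and $g\le e^{p(z-k)}$. Using the competitor $\varphi=\eta\min((z-k+1)^+,1)$, we obtain
\[
\beta_k\le Ce^{-pk}I+C\sum_j\min\bigl(e^{\alpha(j-k)},e^{(k-j)/2}\bigr)\,\omega(E_j)\beta_j .
\]
Since $\beta_j\le\beta_k$ for $j>k$, it follows that
\[
e^{pk}\beta_k\le CI+\sigma_kX_k,\qquad\sigma_k=C\sum_je^{-\gamma\abs{j-k}}\omega(E_j),\quad\gamma=\min(\alpha-p,\tfrac12).
\]
By Lemma~\ref{split}(a) and (b), $\sigma_k\le\frac12$ for all but $C(p)$ integers $k$. If $\sigma_k\le\frac12$, then $X_k=\max(X_{k-1},e^{pk}\beta_k)\le\max(X_{k-1},2CI)$. Each remaining $k$ costs at most a factor $e^p$. Thus $\sup_kX_k\le C(p)I$. Since $\abs{B\cap\set{z\ge k}}^{2/2^*}\le C\beta_k$, this proves \eqref{revhol}. The same proof applies to any fixed dilate of $B$.

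Under \eqref{P}, the gradient bound above and the John--Nirenberg lemma give $\fint_{2^jB}e^{p_0\abs{v-v_B}}\le C(j)$ for $j\ge0$. Here $p_0$ can be taken independent of $j$: cover $2^jB$ by balls of radius $r$, whose averages of $v$ differ from $v_B$ by at most $C(j)$.

If instead $B=\Omega$ and $s=\infty$, the same bound holds with $p_0=\frac12$. Indeed, \eqref{revhol} shows that $e^{z/2}\ge\frac12\norm{e^{z/2}}_1$ on a set of measure $\gtrsim1$. As $\norm z_2\le C$, this forces $\norm{e^{z/2}}_1\le C$.

In both cases, finitely many applications of \eqref{revhol} now give
\[
\fint_Be^{v-v_B}\le C\qquad\text{and}\qquad\fint_Be^{p(v_B-v)}\le C(p)\quad\text{for all }p>0.
\]
These imply the first estimate in (b). For the second, use \eqref{logcac} with $\eta=1$ and $g=(u_\Omega/u)^{2p}$, noting that $\int Wg\le\norm W_{5/4}\norm g_5\le C(p)$. Finally, let $\eps\to0$.
\end{proof}

Assume \eqref{P}. Let $u$ and $B$ be as in the lemma, let $v$ satisfy the same hypotheses for $L^*$, and let $E\subset B$ have $\abs E\approx\abs B$. The inequalities of Jensen and Cauchy--Schwarz give
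\begin{equation}\label{averages}
u_E\approx u_B,\qquad\fint_Euv\gtrsim u_Bv_B,\qquad u_B\gtrsim r^2\operatorname*{ess\,inf}_Bf\quad(r\le D).
\end{equation}
In particular, if $s=\infty$, then $u$ has comparable averages over nearby balls of comparable radii. We use this without further comment.

\section{Existence and uniqueness of solutions}

By Lemma~\ref{split}(a), $L+t$ is coercive for large $t$. As $H\subset L^2$ is compact, $L$ is Fredholm of index zero. We say that $L$ satisfies the \emph{maximum principle} if $u\in H$ and $Lu\ge0$ imply $u\ge0$. Then $L$ is injective, hence invertible, and by duality $L^*$ satisfies the maximum principle too. In this case we put
\[
\phi=L^{-1}1,\qquad\phi^*=(L^*)^{-1}1,\qquad T=\fa(\phi,\phi^*)=\int_\Omega\phi=\int_\Omega\phi^* .
\]
By Lemma~\ref{harnack}(a), these functions are positive and $\int1/\phi\le C$. Hence $T\gtrsim1$.

In Lipschitz domains, part (b) below is essentially contained in \cite{DV09,KS23}.

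\begin{proposition}\label{maxpr}
\begin{enumerate}[(a)]
\item If some $0\le h\in H$ satisfies $Lh\ge0$ and $Lh\ne0$, then $L$ satisfies the maximum principle.
\item Suppose that $L^*1\ge0$, so that $\delta=\int_\Omega d\ge0$. If $\delta>0$, then $L$ satisfies the maximum principle. If $\delta=0$, then $\ker L^*$ consists of the constants and $\ker L$ is spanned by a positive function.
\end{enumerate}
\end{proposition}
\begin{proof}
We make two observations. First, $Lu\le0$ implies $Lu^+\le0$. To see this, test with $\varphi\min(u^+/\eps,1)$, where $0\le\varphi\in H$ is bounded, and let $\eps\to0$. The term containing the gradient of the second factor is at least $-\norm\varphi_\infty\int_{\set{0<u<\eps}}\abs{\vec b}\abs{\nabla u}$, which tends to $0$.

Second, let $h\ge0$ be a nonzero supersolution of $L$ or $L^*$. If $0\le F\in H^*$ and $\ip{F,h}=0$, then $F=0$. Indeed, for $\varphi\in H$ with $0\le\varphi\le1$, the functions $\min(\varphi,kh)$ are annihilated by $F$. Their gradients are bounded by $\abs{\nabla\varphi}+\abs{\nabla\log h}$, so by Lemma~\ref{harnack}(a) they converge weakly to $\varphi$ as $k\to\infty$. Such $\varphi$ span a dense subspace of $H$.

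To prove (a), let $L^*v\le0$. Then $0\le\ip{Lh,v^+}=\ip{L^*v^+,h}\le0$. The second observation gives $L^*v^+=0$. If $v^+\ne0$, the same observation gives $Lh=0$, a contradiction. So $L^*$, and hence $L$, satisfies the maximum principle.

In (b), $\ip{L^*1,1}=\delta$. If $\delta>0$, apply (a) to $L^*$. If $\delta=0$, then $L^*1=0$. For $u\in\ker L$ we then have $Lu^+\le0$ and $\ip{Lu^+,1}=0$, so $Lu^+=0$. By Lemma~\ref{harnack}(a), every nonzero element of $\ker L$ is therefore positive or negative, and $\dim\ker L\le1$. Since the index is zero, the claim follows.
\end{proof}

Any operator acquires the maximum principle after the addition of a potential that is controlled in the smaller space $L^{n/2,1}$.

\begin{lemma}\label{potential}
For every $p\ge2$ there is $V\ge0$ such that $L+V$ satisfies the maximum principle, and its torsion functions $\phi,\phi^*$ satisfy
\[
\norm V_{L^{n/2,1}}+\norm{(L+V)^{-1}}+\norm\phi_p+\norm{\phi^*}_p\le C(p).
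\]
\end{lemma}
\begin{proof}
For $u\in H$ and $t>0$ put $u_t=\min(\abs u,t)$ and $z=uu_t^{p/2-1}$. Cauchy's inequality gives
\[
\fa(u,uu_t^{p-2})\ge c_p\norm{\nabla z}_2^2-C_p\int_\Omega Wz^2 .
\]
Choose $c_p,C_p$ so that this holds also with $2$ in place of $p$, and for the transposed form. Take $E$ from Lemma~\ref{split}(c) with $\eps=c_p/(2C_p)$, and let $V=c_p+C_pW\chi_E$. Then $\ip{(L+V)u,uu_t^{p-2}}\ge\frac12c_p\norm z_H^2$.

The version with exponent $2$ says that $L+V$ is coercive. This bounds its inverse, and testing with $u^-$ gives the maximum principle. For $u=\phi$ we get $\frac12c_p\norm z_2^2\le\int uu_t^{p-2}\le\norm z_2^{2(p-1)/p}$. Letting $t\to\infty$ bounds $\norm\phi_p$, and $\phi^*$ is treated in the same way.
\end{proof}

\section{Estimates for solutions}
\subsection{The case when $\boldsymbol{L^*1\ge0}$}

\begin{lemma}\label{energy}
Suppose that $L^*1\ge0$. Let $u\in H$, $Lu\le F$, $m\ge0$ and $\abs{\set{u>m}}\le\frac12$. Then
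\[
\norm{u^+}_H\le C(\norm F+m),\qquad\text{and}\qquad\norm{u^+}_{L^{\frac n{n-2},\infty}}\le C(\norm F_1+m)\quad\text{if }F\in L^\infty .
\]
Moreover, $\norm{(L+1)^{-1}}\le C$.
\end{lemma}
\begin{proof}
Let $x_k=\norm{u^{(k)}}_H^2$ and $E_k=\set{2^k<u\le2^{k+1}}$. We have $0\le uu^{(k)}\in H$ and
\[
\fa(u,u^{(k)})=\int_{E_k}\bigl(\mathbf A\nabla u+(\vec b-\vec c)u\bigr)\cdot\nabla u+\ip{L^*1,uu^{(k)}} .
\]
The last term is nonnegative, and $u\le4u^{(k-1)}$ on $E_k$. Also $\norm{u^{(k)}}_2\le2^k$ for all $k$, and $x_k\le C\norm{\nabla u^{(k)}}_2^2$ if $2^k\ge m$. Therefore
\[
x_k\le Ce_k+C\omega(E_k)x_{k-1},\qquad e_k=\abs{\ip{F,u^{(k)}}}+4^k\chi_{\set{2^k<m}} .
\]
The factors $C\omega(E_k)$ are bounded, and by Lemma~\ref{split} boundedly many of them exceed $\frac12$. As the sequence $x_k$ is bounded, iteration gives $x_k\le C\sum_{j\le k}2^{j-k}e_j$.

For any choice of signs, $\norm{\sum\pm u^{(k)}}_H\le\norm{u^+}_H$. Hence $\sum x_k\le C\norm F\norm{u^+}_H+Cm^2$, and \eqref{levels} gives the first estimate. If $F\in L^\infty$, then $e_j\le2^j(\norm F_1+m)$, so
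\[
4^k\abs{\set{u>2^{k+1}}}^{2/2^*}\le Cx_k\le C2^k(\norm F_1+m).
\]
This is the second estimate. Finally, if $Lu+u=F$, the additional term $\int uu^{(k)}\ge\norm{u^{(k)}}_2^2$ gives the same recursion with $e_k=\abs{\ip{F,u^{(k)}}}$. Applying this to $u$ and $-u$ yields $\norm u_H\le C\norm F$.
\end{proof}

Suppose that $L^*1\ge0$. If $\delta>0$, put $\psi=\phi/T$ and $\psi^*=\phi^*/T$. If $\delta=0$, put $T=\infty$ and $\psi^*=1$, and let $\psi\in\ker L$ have integral $1$. In both cases $\psi,\psi^*>0$ and
\[
L\psi=L^*\psi^*=1/T\le C,\qquad\int_\Omega\psi=\int_\Omega\psi^*=1 .
\]
For $F\in H^*$, let $NF$ be the unique $u\in H$ with
\begin{equation}\label{defN}
Lu=F-\ip{F,\psi^*},\qquad\int_\Omega u=0 .
\end{equation}
If $\delta=0$, it exists by Proposition~\ref{maxpr}(b) and the Fredholm alternative. If $\delta>0$, it is given by
\begin{equation}\label{decomp}
NF=L^{-1}F-T\ip{F,\psi^*}\psi .
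\end{equation}
Since $NLu=u-u_\Omega\psi$, the transposed operator satisfies $L^*N^*F=F-\ip{F,\psi}$.

\begin{proposition}\label{Nbound}
If $L^*1\ge0$, then $\norm\psi_H+\norm{\psi^*}_H+\norm N\le C$.
\end{proposition}
\begin{proof}
The bound for $(L+1)^{-1}$ and the inequality $\norm u_2\le\eps\norm u_H+C(\eps)\norm u_1$ give
\begin{equation}\label{garding}
\norm u_H\le C(\norm{Lu}+\norm u_1),
\end{equation}
and the same holds for $L^*$. This bounds $\psi$ and $\psi^*$.

Let $u=NF$, so that $\norm{Lu}\le C\norm F$, and let $t$ be a median of $u/\psi$. Lemma~\ref{energy}, applied to $\pm(u-t\psi)$ with $m=0$, gives
\[
\abs t=\Bigl|\int_\Omega(u-t\psi)\Bigr|\le\norm{u-t\psi}_H\le C_1(\norm F+\abs t/T).
\]
This completes the proof if $T\ge2C_1$. Otherwise $\delta>0$, and $L^{-1}F=z+L^{-1}z$ with $z=(L+1)^{-1}F$. By positivity, $\norm{L^{-1}z}_1\le T\int\abs z\psi^*\le C\norm F$. So $\norm u_1\le C\norm F$ by \eqref{decomp}, and \eqref{garding} applies.
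\end{proof}

\subsection{Comparison with supersolutions}
We now return to general $L$. The auxiliary potential in the next proof plays a role similar to the one in the boundary Harnack inequality for jump processes in \cite{BKK15}.

\begin{proposition}\label{compare}
Let $B$ be a ball of radius $r\le r_0$. Assume one of the following.
\begin{enumerate}[(i)]
\item \eqref{P} holds, $0\le h\in H$, $h\not\equiv0$, and $Lh+r^{-2}\chi_{\Omega\setminus2B}\,h\ge0$.
\item $L1\ge0$ and $h=1$.
\end{enumerate}
If $u\in H$ and $\abs{Lu}\le\kappa$ in $2B$ for a constant $\kappa$, then
\begin{equation}\label{eqcompare}
\abs u\le C\bigl(\abs u_{2B}+\kappa r^2\bigr)\frac h{h_B}\quad\text{in }B.
\end{equation}
If $L$ satisfies the maximum principle and we only have $\abs{Lu}\le\kappa+U\abs u$ in $2B$, with $0\le U\in L^{n/2,q}$, then \eqref{eqcompare} holds with $L^{-1}(U\abs u\chi_{2B})$ added to the right side.
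\end{proposition}
\begin{proof}
Take $\Sigma,t,\eta,\xi$ from Lemma~\ref{shell}, and let $Q=r^{-2}\chi_{\set{\rho(\cdot,o)\ge t}}$, where $o$ is the center of $B$. Then $(L+Q)h\ge r^{-2}h\chi_\Sigma$, so $L+Q$ satisfies the maximum principle by Proposition~\ref{maxpr}(a). Let $g\ge0$ be bounded, nonzero and supported in $B$, and let $v=(L^*+Q)^{-1}g\ge0$. We claim that
\begin{equation}\label{vmass}
\int_{2B}v\le\frac{Cr^2}{h_B}\int_\Omega gh .
\end{equation}
In case (i), \eqref{averages} gives
\[
\int_\Omega gh=\ip{(L+Q)h,v}\ge r^{-2}\int_\Sigma hv\gtrsim r^{n-2}h_B\,v_{2B}.
\]
In case (ii), the same identity gives $\int_{\Omega\setminus2B}v\le r^2\norm g_1$. Hence $\abs{\set{v>m}}\le\frac12$ for $m=4r^2\norm g_1$. Since $L^*v\le g$, Lemma~\ref{energy} for $L^*$ gives $\norm v_{L^{n/(n-2),\infty}}\le C\norm g_1$, and \eqref{vmass} follows.

Now $\int gu=\int g\eta u=\fa(\eta u,v)+\int Q\eta uv$, and $Q\eta$ vanishes outside $\Sigma$. Also $\abs{L^*v}\le r^{-2}v$ in $2B\setminus B$. By Lemma~\ref{shell},
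\begin{align*}
\Bigl|\int_\Omega gu\Bigr|&\le\abs{\fa(u,\eta v)}+C\norm{\xi u}_H\norm{\xi v}_H\\
&\le\int_{2B}U\abs uv+C\bigl(\kappa+r^{-2}\abs u_{2B}\bigr)\int_{2B}v ,
\end{align*}
where $U=0$ in the first assertion. In the second assertion, $v\le(L^*)^{-1}g$, so the first term is at most $\int g\,L^{-1}(U\abs u\chi_{2B})$. Since $g$ is arbitrary, \eqref{vmass} completes the proof.
\end{proof}

\begin{corollary}\label{quotient}
Assume \eqref{P} and the maximum principle. Let $B$ have radius $r\le r_0$, and let $0\le Q\le r^{-2}\chi_{\Omega\setminus2B}$. Suppose that $Lu+Qu=f$, where $0\le f\in L^\infty$ is constant on $2B$. Then $u\approx u_B\,\phi/\phi_B$ in $B$.
\end{corollary}
\begin{proof}
We may assume $f\ne0$. Since $(L+Q)\phi\ge1$, Proposition~\ref{maxpr}(a) gives $u\ge0$. Apply Proposition~\ref{compare} to $u$ with $h=\phi$, and to $\phi$ with $h=u$. In both cases \eqref{averages} absorbs the term $\kappa r^2$.
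\end{proof}

\section{The Neumann Green function}
\subsection{Construction}
We say that a bounded operator $R:H^*\to H$ has the kernel $G\in L^1(\Omega\times\Omega)$ if
\begin{equation}\label{kernel}
\int_\Omega g\,Rf=\iint G(x,y)g(x)f(y)\,dx\,dy\quad\text{for all }f,g\in L^\infty .
\end{equation}
The kernel is unique, and $R^*$ has the kernel $G(y,x)$. The Neumann Green function is the kernel of $L^{-1}$. We construct it by duality, in the spirit of \cite{HK07}.

\begin{lemma}\label{construct}
Let $R:H^*\to H$ be bounded and $0<w\in L^1$. Suppose that
\[
\abs{R^*F}\le r^{1-n/2}\norm F\,w\quad\text{in }B
\]
whenever $B$ has radius $r\le r_0$ and $F\in H^*$ vanishes in $2B$. Then $R$ has a kernel $G$. For almost every $y$, we have $\cN_G(y)\le Cw(y)$, and $\nabla G(\cdot,y)$ is square integrable away from $y$. Moreover, let
\[
\ip{F,\varphi}=\int_\Omega f\varphi+\vec f\cdot\nabla\varphi+\int_{\partial\Omega}g\varphi
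\]
with $f\in L^{n/2,1}$, $\vec f\in L^{n,1}$ and $g\in L^{n-1,1}(\partial\Omega)$, where $g=0$ unless $\Omega$ is Lipschitz. Then $R^*F(y)=\ip{F,G(\cdot,y)}$ for almost every $y$.
\end{lemma}
\begin{proof}
Consider balls $B$ with rational center and rational radius $r\le r_0$. Let $\zeta$ be a cutoff equal to $0$ on $2B$ and to $1$ outside $3B$. If $f$ is bounded and supported in $B$, then $\ip{F,\zeta Rf}=\int f\,R^*(\zeta F)$ for all $F\in H^*$. Hence
\[
\norm{\zeta Rf}_H\le Cr^{1-n/2}\int_B\abs fw .
\]
A bounded operator from $L^1$ of a finite measure to a Hilbert space is integration against a bounded measurable vector valued function \cite[Chapter III]{DU77}. So $\zeta Rf=\int_B\Gamma_B(\cdot,y)f(y)\,dy$, with $\norm{\Gamma_B(\cdot,y)}_H\le Cr^{1-n/2}w(y)$.

The rectangles $(\Omega\setminus3B)\times B$ cover the complement of the diagonal, and the functions $\Gamma_B$ agree on their overlaps. They define a measurable function $G$. For almost every $y$ and all $r\le r_0$, $G(\cdot,y)$ agrees outside $B(y,4r)$ with a function whose norm in $H$ is at most $Cr^{1-n/2}w(y)$. Writing $G=G(\cdot,y)$, $w=w(y)$ and $\tau=r^{1-n/2}w/t$, we get for $t>0$
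\[
\abs{\set{\abs G>t}}\lesssim r^n+\tau^{2^*},\qquad\abs{\set{\abs{\nabla G}>t}}\lesssim r^n+\tau^2 .
\]
In a Lipschitz domain, the trace inequality similarly bounds the surface measure of $\set{\abs G>t}\cap\partial\Omega$ by $C(r^{n-1}+\tau^{2(n-1)/(n-2)})$. These three bounds are trivial for $r>r_0$. Choose $r^{n-2}=w/t$ in the first and third, and $r^{n-1}=w/t$ in the second. This gives $\cN_G(y)\le Cw(y)$. As points are removable for $W_1^1$, the map $y\mapsto G(\cdot,y)$ belongs to $L^1(\Omega;W_1^1(\Omega))$.

By construction, \eqref{kernel} holds if $f$ and $g$ have disjoint compact supports. By approximation, it holds whenever $fg=0$. In general, partition $\Omega$ into sets $E_i$ of measure at most $\eps$. Then
\[
\sum_i\Bigl|\int_{E_i}g\,R(f\chi_{E_i})\Bigr|\le C\norm R\norm f_\infty\norm g_\infty\sum_i\abs{E_i}^{1+2/n}\to0
\]
and $\sum_i\iint_{E_i\times E_i}\abs G\to0$ as $\eps\to0$. This proves \eqref{kernel}.

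Consequently, $R\varphi=\int G(\cdot,y)\varphi(y)\,dy$ in $W_1^1$ for bounded $\varphi$. If $f,\vec f,g$ are bounded, then $F$ is continuous on $W_1^1$, and applying it gives the last assertion. The general case follows by density, using the bound for $\cN_G$.
\end{proof}

\subsection{The case when $\boldsymbol L$ is invertible}
Given torsion functions $\phi,\phi^*$, define
\begin{gather*}
\Phi(x,y)=\frac{\phi(x)\,\phi^*(y)}{\phi_{B(y,\rho)}\,\phi^*_{B(y,\rho)}}\,\rho^{2-n},\qquad\rho=\rho(x,y),\\
w(x)=\sup_{r>0}\frac{\phi(x)}{\phi_{B(x,r)}},\qquad w^*(y)=\sup_{r>0}\frac{\phi^*(y)}{\phi^*_{B(y,r)}} .
\end{gather*}
Under \eqref{P}, we have $\Phi(x,y)\lesssim w(x)w^*(y)\rho^{2-n}$. If $\mathcal M$ is the Hardy--Littlewood maximal operator, then $w\lesssim\phi\,\mathcal M(\chi_\Omega/\phi)$. So Lemma~\ref{harnack}(b) and $T\gtrsim1$ give
\begin{equation}\label{wbound}
\norm w_p\le C(p)\norm\phi_{2p},\qquad\norm{w^*}_p\le C(p)\norm{\phi^*}_{2p}\qquad(1\le p<\infty).
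\end{equation}

\begin{theorem}\label{invertible}
Assume \eqref{S} and \eqref{P}, and let $L$ be invertible. Let $V\ge0$ be such that $L_0=L+V$ satisfies the maximum principle, and suppose that
\[
\norm{L^{-1}}+\norm{L_0^{-1}}+\norm V_{L^{n/2,1}}\le K .
\]
Form $\Phi$ and $w^*$ with the torsion functions of $L_0$. Then $L$ has a Neumann Green function, the representation formula of Lemma~\ref{construct} holds, and
\begin{equation}\label{upper}
\abs{G(x,y)}\le C(K)\,\Phi(x,y),\qquad\cN_G(y)\le C(K)\,w^*(y).
\end{equation}
Such a $V$ always exists. Moreover, $\norm{\cN_G}_p\le C(p,\norm{L^{-1}})$ for every $1\le p<\infty$.
\end{theorem}
\begin{proof}
The last two assertions follow from \eqref{upper}, \eqref{wbound} and Lemma~\ref{potential}. In the rest of the proof, constants may depend on $K$.

\emph{Step 1.} We show that \eqref{upper} follows from the local estimate
\begin{equation}\label{local}
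\abs u\le C\abs u_{2B}\,\frac\phi{\phi_B}\ \text{ in }B,\qquad\text{whenever $Lu=0$ in $2B$ and }r\le r_0,
\end{equation}
together with its counterpart for $L^*$ and $\phi^*$. If $F$ vanishes in $2B$, that counterpart and \eqref{holder} give
\begin{equation}\label{dual}
\abs{(L^*)^{-1}F}\le Cr^{1-n/2}\norm F\,\frac{\phi^*}{\phi^*_B}\le Cr^{1-n/2}\norm F\,w^*\quad\text{in }B.
\end{equation}
Since $w^*\in L^1$ by \eqref{wbound}, Lemma~\ref{construct} yields $G$, the representation formula, and the bound for $\cN_G$.

Given $x_0\ne y_0$, put
\begin{equation}\label{balls}
r=\min\Bigl(\frac15,\frac{r_0}{4D}\Bigr)\rho(x_0,y_0),\qquad B'=B(x_0,r),\qquad B=B(y_0,r).
\end{equation}
Then $2B$ and $2B'$ are disjoint. Let $f$ be bounded and supported in $B$, and let $u=L^{-1}f$ and $F=\chi_{2B'}\operatorname{sgn}u$. By \eqref{dual} and \eqref{holder},
\[
\int_{2B'}\abs u=\int_Bf\,(L^*)^{-1}F\le\frac{Cr^2}{\phi_B^*}\int_B\abs f\phi^* .
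\]
Applying \eqref{local} on $B'$, we find that $\abs G\le C\Phi$ on $B'\times B$. Countably many such products cover the complement of the diagonal, so \eqref{upper} follows.

If $V=0$, then \eqref{local} is Proposition~\ref{compare} with $h=\phi$. So \eqref{upper} is proved in this case. In particular, the Green function $G_0$ of $L_0$ satisfies $G_0\le C\Phi$.

\emph{Step 2.} Let $B$ be any ball of radius $r\le r_0$, and suppose that $\abs{Lu}\le\kappa$ in $2B$. By Lemma~\ref{shell} and \eqref{holder},
\[
\abs{\fa(\eta u,v)}\le Cr^{n/2-1}(\abs u_{2B}+\kappa r^2)\norm v_H\quad\text{for all }v\in H.
\]
Since $\norm{L^{-1}}\le K$, this bounds $\norm{\eta u}_H$, and we obtain
\begin{equation}\label{rh}
\Bigl(\fint_B\abs u^{2^*}\Bigr)^{1/2^*}\le C(\abs u_{2B}+\kappa r^2).
\end{equation}
The same argument for $L_0^*$, with \eqref{averages}, gives $(\fint_B(\phi^*)^{2^*})^{1/2^*}\le C\phi_B^*$. This holds also for $r>r_0$, because $\norm{\phi^*}_H\le K$ and $T\gtrsim1$. By Gehring's lemma, $(\fint_B(\phi^*)^{p_1})^{1/p_1}\le C\phi^*_B$ for some $p_1>2^*$. Define $p_2$ by $\frac1{p_1}+\frac1{p_2}+\frac1{2^*}=1$. Then $1<p_2<\frac n2$.

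\emph{Step 3.} We prove \eqref{local}; the proof for $L^*$ is the same. Fix $x\in B$ and set
\[
s_k=2^{-k}r,\qquad B_k=B(x,s_k),\qquad a_k=\frac{\abs u_{B_k}}{\phi_{B_k}},\qquad\eps_k=s_k^2\Bigl(\fint_{B_k}V^{p_2}\Bigr)^{1/p_2}.
\]
Since $L_0u=Vu$ in $B_1$, we may apply Proposition~\ref{compare} to $L_0$ on $B_2$, with $h=\phi$ and $U=V$. Averaging over $B_k$, $k\ge2$, gives
\[
a_k\le Ca_0+\int_{B_1}V\abs u\,z_k,\qquad z_k=\frac{(L_0^*)^{-1}\chi_{B_k}}{\int_{B_k}\phi}.
\]
Partition $B_1$ into $A_j=B_j\setminus B_{j+1}$, $1\le j\le k-2$, and $A_{k-1}=B_{k-1}$. Then
\[
z_k\le\frac{Cs_j^{2-n}}{\phi_{B_j}\phi^*_{B_j}}\,\phi^*\quad\text{on }A_j .
\]
For $j\le k-2$, this follows from $G_0\le C\Phi$. For $j=k-1$, it follows from Proposition~\ref{compare} for $L_0^*$ on $B_{k-1}$, because by \eqref{holder} the average of $(L_0^*)^{-1}\chi_{B_k}$ over $B_{k-2}$ is at most $Cs_k^2$.

By H\"older's inequality and Step 2, $\int_{B_j}V\abs u\phi^*\le Cs_j^{n-2}\eps_j\abs u_{B_{j-1}}\phi^*_{B_j}$. Therefore
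\[
a_k\le Ca_0+C\sum_{j=1}^{k-1}\eps_ja_{j-1},
\]
and this is trivially true for $k=1$ as well.

We have $\sum_j\eps_j\le C\norm V_{L^{n/2,1}}$. Indeed, for $V=\chi_E$ the sum is at most $C\sum_js_j^2\min(1,\abs Es_j^{-n})^{1/p_2}\le C\abs E^{2/n}$, since $n/p_2>2$. The general case follows from $V=\int_0^\infty\chi_{\set{V>t}}\,dt$ and Minkowski's inequality. The discrete Gronwall inequality now gives
\[
a_k\le Ca_0\le C\abs u_{2B}/\phi_B .
\]
For almost every $x$, $a_k\to\abs{u(x)}/\phi(x)$ as $k\to\infty$. This proves \eqref{local}.
\end{proof}

\subsection{The case when the maximum principle holds}
We come to the two-sided estimate. Its constants do not depend on $\norm{L^{-1}}$.

\begin{theorem}\label{twosided}
Assume \eqref{S} and \eqref{P}, and let $L$ satisfy the maximum principle. Then the Neumann Green function satisfies, for almost every $(x,y)$,
\[
G(x,y)\approx\phi(x)\,\phi^*(y)\left(\frac1T+\int_{\rho(x,y)}^\infty\frac{s^{1-n}\,ds}{\phi_{B(y,s)}\,\phi^*_{B(y,s)}}\right),
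\]
with constants depending only on $n,\lambda,\Lambda,q,M,C_S$ and $C_P$.
\end{theorem}
\begin{proof}
The kernel exists by Theorem~\ref{invertible} with $V=0$. Fix $x_0\ne y_0$, and take $r,B,B'$ from \eqref{balls}. Let $f_0=\chi_B/\abs B$ and $\gamma=(L^{-1}f_0)_B$.

\emph{Step 1.} Let $v=(L^*)^{-1}(\chi_{B'}/\abs{B'})$. Then $v_B=(L^{-1}f_0)_{B'}\approx\gamma$ by \eqref{averages}. So Corollary~\ref{quotient} for $L^*$ gives $v\approx\gamma\phi^*/\phi^*_B$ in $B$. If $f\ge0$ is bounded and supported in $B$, the same corollary for $L$ gives, in $B'$,
\[
L^{-1}f\approx\frac\phi{\phi_{B'}}(L^{-1}f)_{B'}=\frac\phi{\phi_{B'}}\int_Bfv .
\]
It follows that
\begin{equation}\label{factor}
G(x,y)\approx\frac\gamma{\phi_B\phi^*_B}\,\phi(x)\phi^*(y)\quad\text{on }B'\times B .
\end{equation}

\emph{Step 2.} To compute $\gamma$, let $r_k=2^kr$ and $B_k=B(y_0,r_k)$. Define $J\ge2$ by $r_J\le r_0<r_{J+1}$. For $1\le k\le J$, let $\Sigma_k\subset B_{k+1}\setminus B_k$ be the shell of Lemma~\ref{shell} for $B_k$, with $U=0$. For $1\le k\le J+1$ put
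\[
L_k=L+\sum_{j=k}^Jr_j^{-2}\chi_{\Sigma_j},\qquad u_k=L_k^{-1}f_0,\qquad v_k=(L_k^*)^{-1}f_0 .
\]
Thus $L_{J+1}=L$. Each $L_k$ satisfies the maximum principle, since $L_k\phi\ge1$. The added potential vanishes on $B_k$ and is at most $r_k^{-2}$. So \eqref{averages} applies, with $s=r_k$, to positive supersolutions of $L_k$ and $L_k^*$. We claim that for $1\le k\le J$,
\begin{equation}\label{onescale}
(u_k)_{B_k}\approx r_k^{2-n}\frac{\phi^*_B}{\phi^*_{B_k}},\qquad(v_k)_{B_k}\approx r_k^{2-n}\frac{\phi_B}{\phi_{B_k}} .
\end{equation}
Let $z=(L_k^*)^{-1}\chi_{B_k}$. By \eqref{averages}, $z_{B_k}\gtrsim r_k^2$ and
\[
\int_{B_k}\phi=\ip{L_k\phi,z}\ge r_k^{-2}\int_{\Sigma_k}\phi z\gtrsim r_k^{n-2}\phi_{B_k}z_{B_k}.
\]
Hence $z_{B_k}\approx r_k^2$. Corollary~\ref{quotient} for $L^*$ on $B_{k-1}$ then gives $z\approx r_k^2\phi^*/\phi^*_{B_k}$ in $B$. Since $\int_{B_k}u_k=z_B$, this proves the first relation in \eqref{onescale}. The second is symmetric.

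\emph{Step 3.} We have $\ip{L_ku_k,v_{k+1}}=(v_{k+1})_B=(u_{k+1})_B$ and $\ip{L_{k+1}u_k,v_{k+1}}=(u_k)_B$. Hence, for $1\le k\le J$,
\begin{equation}\label{telescope}
(u_{k+1})_B-(u_k)_B=r_k^{-2}\int_{\Sigma_k}u_kv_{k+1}\approx r_k^{n-2}(u_k)_{B_k}(v_{k+1})_{B_{k+1}} .
\end{equation}
The lower bound here is \eqref{averages}. The upper bound follows from Lemma~\ref{shell}(b) and (c), because $\abs{Lu_k}\le r_k^{-2}u_k$ and $L^*v_{k+1}=0$ in $B_{k+1}\setminus B_k$.

For $k<J$, \eqref{onescale} shows that \eqref{telescope} is comparable to $r_k^{2-n}\phi_B\phi^*_B/(\phi_{B_k}\phi^*_{B_k})$. For $k=J$, we have $r_J\approx1$, $\phi^*_{B_J}\approx T$ and $(v_{J+1})_{B_{J+1}}\approx\int_\Omega v_{J+1}=\phi_B$. So \eqref{telescope} is then comparable to $\phi_B\phi^*_B/T$. Finally, $0\le(u_1)_B\lesssim r^{2-n}$ by \eqref{onescale}, and $r^{2-n}$ is comparable to the term with $k=1$. Summing over $k$, we obtain
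\[
\frac\gamma{\phi_B\phi_B^*}\approx\frac1T+\sum_{k=1}^{J-1}\frac{r_k^{2-n}}{\phi_{B_k}\phi^*_{B_k}} .
\]
For $(x,y)\in B'\times B$, the right side is comparable to the expression in parentheses in the theorem. This follows from \eqref{averages}, together with the fact that the range $s\ge r_J$ contributes at most $CT^{-2}\le CT^{-1}$ to the integral. In view of \eqref{factor}, the proof is complete.
\end{proof}

\begin{corollary}\label{character}
Under the hypotheses of Theorem~\ref{twosided},
\[
C^{-1}w^*(y)\le\norm{G(\cdot,y)}_{L^{\frac n{n-2},\infty}}\le\cN_G(y)\le C(\norm{L^{-1}})\,w^*(y).
\]
Consequently, $\cN_G$ is bounded if and only if $w^*$ is bounded, and $\rho^{n-2}G$ is bounded if and only if both $w$ and $w^*$ are bounded.
\end{corollary}
\begin{proof}
By Theorem~\ref{twosided}, $G\gtrsim\Phi$. For $B=B(y,r)$ with $r\le r_0$, it follows that
\[
r^2\frac{\phi^*(y)}{\phi^*_B}\lesssim\int_{2B\setminus B}G(x,y)\,dx\lesssim r^2\norm{G(\cdot,y)}_{L^{\frac n{n-2},\infty}} .
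\]
Averages over larger balls are comparable to the one with $r=r_0$, so the lower bound follows. The upper bounds are \eqref{upper} with $V=0$. If $\rho^{n-2}G$ is bounded, apply the lower bound to both $L$ and $L^*$.
\end{proof}

\subsection{The case when a sign condition holds}
Recall $\psi,\psi^*$ and $N$ from \eqref{defN}. We now form $\Phi$ with $\psi$ and $\psi^*$, which changes nothing when $\delta>0$. When $\delta=0$, the kernel of $N$ is the Neumann Green function of \cite{KS23}.

\begin{theorem}\label{signed}
Assume \eqref{S} and $L^*1\ge0$, and let $\delta=\int_\Omega d\ge0$. The following hold with constants independent of $\delta$.
\begin{enumerate}[(a)]
\item $N$ has a kernel $N(x,y)$, the representation formula of Lemma~\ref{construct} holds, and $\cN_N\le C$. Also $\psi^*\le C$.
\item If $\delta>0$, then $G(x,y)=N(x,y)+T\psi(x)\psi^*(y)$, and
\[
\cN_G\le CT\le C(\eps)\,\delta^{-1-\eps}\quad\text{for every }\eps>0.
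\]
\item If \eqref{P} holds, then $\abs N\le C\Phi$. If in addition $\delta>0$, then
\[
G(x,y)\approx\Phi(x,y)+T\psi(x)\psi^*(y).
\]
\item If $L1\ge0$, then, without assuming \eqref{P}, $\abs N\le C\rho^{2-n}$. If in addition $\delta>0$, then $T\approx\delta^{-1}$ and $0\le G\le C(\rho^{2-n}+\delta^{-1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Case (ii) of Proposition~\ref{compare} applies to $L^*$. On balls of radius $r_0$, it gives $\psi^*\le C$. If $B$ has radius $r\le r_0$ and $F$ vanishes in $2B$, then $\abs{L^*N^*F}\le C\norm F$ in $2B$, by Proposition~\ref{Nbound}. Using $\norm N\le C$ and \eqref{holder}, we get
\begin{equation}\label{dualN}
\abs{N^*F}\le Cr^{1-n/2}\norm F\,\frac{h^*}{h^*_B}\quad\text{in }B,
\end{equation}
with $h^*=1$. So Lemma~\ref{construct} proves (a).

In (b), the formula for $G$ is \eqref{decomp}. The bound $\cN_G\le CT$ follows from (a), $\norm\psi_H\le C$ and $T\gtrsim1$. The functional $\mu=L^*1$ is nonnegative, with $\norm\mu\le C$, $\ip{\mu,1}=\delta$ and $\ip{\mu,\phi}=1$. Apply it to the inequality $1\le\phi/t+(t/\phi)^p$, where $t=2/\delta$ and $p=1/\eps$. By Lemma~\ref{harnack}(b), $\delta\le\delta/2+C(p)(t/T)^p$. This is the bound for $T$.

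For the pointwise bounds, take $(h,h^*)=(\psi,\psi^*)$ in (c) and $h=h^*=1$ in (d). Proposition~\ref{compare} gives \eqref{dualN} in both cases. Let $B,B'$ be as in \eqref{balls}, and let $f$ be bounded and supported in $B$. As in Step 1 of the proof of Theorem~\ref{invertible}, \eqref{dualN} yields
\[
\abs{Nf}_{2B'}\le\frac{Cr^{2-n}}{h^*_B}\int_B\abs fh^* .
\]
In $2B'$ we have $\abs{LNf}\le\kappa:=\int\abs f\psi^*$. The number $\kappa r^2$ obeys the same bound as $\abs{Nf}_{2B'}$, because $\psi^*\le C$ implies $\psi^*\le Ch^*/h_B^*$. Proposition~\ref{compare} on $B'$ now gives
\[
\abs{N(x,y)}\le Cr^{2-n}\frac{h(x)h^*(y)}{h_{B'}h^*_B}\quad\text{on }B'\times B .
\]
This proves the bounds for $N$ in (c) and (d). The upper bound for $G$ in (c) follows from (b), and the lower bound follows from Theorem~\ref{twosided}.

In (d), Proposition~\ref{compare} also gives $\psi\le C$, so it remains to estimate $T$. First, $1=\ip{\mu,\phi}\le CT\delta$. Next, since $\phi$ is bounded,
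\[
T=\fa(\phi,\phi)=\int_\Omega\mathbf A\nabla\phi\cdot\nabla\phi+\tfrac12\ip{\mu,\phi^2}+\tfrac12\ip{L1,\phi^2},
\]
and all three terms are nonnegative. By Lemma~\ref{split}(a) and \eqref{S}, we have $\ip{\mu,(\phi-T)^2}\le C\norm{\nabla\phi}_2^2$. Hence
\[
\delta T^2\le2\ip{\mu,\phi^2}+2\ip{\mu,(\phi-T)^2}\le CT.\qedhere
\]
\end{proof}

\section{Appendix}
\subsection{On the assumptions \eqref{S} and \eqref{P}}
For $L=-\Delta+1$ we have $\phi=\phi^*=T=1$, so \eqref{main} reads $G\approx1+\rho^{2-n}$. This operator alone forces our hypotheses on the domain. The last step of the proof is the argument of Kusuoka and Stroock \cite{KuS87}.

\begin{proposition}
Let $\Omega$ be any domain with $\abs\Omega=1$, and suppose that $L=-\Delta+1$ has a Neumann Green function $G$.
\begin{enumerate}[(a)]
\item If $\norm{G(\cdot,y)}_{L^{n/(n-2),\infty}}$ is bounded in $y$, then \eqref{S} holds.
\item If $G\approx1+\rho^{2-n}$, then \eqref{S} and \eqref{P} hold.
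\end{enumerate}
\end{proposition}
\begin{proof}
In (a), $G$ is symmetric and uniformly in weak $L^{n/(n-2)}$ in each variable. Such a kernel maps $L^{2n/(n+2)}$ to $L^{2^*}$ \cite[Theorem 6.36]{Fol99}. For $u\in H$ and bounded $f$,
\[
\Bigl|\int_\Omega uf\Bigr|=\abs{\fa(u,L^{-1}f)}\le\norm u_H\Bigl(\int_\Omega fL^{-1}f\Bigr)^{1/2}\le C\norm u_H\norm f_{\frac{2n}{n+2}} .
\]
So $H\subset L^{2^*}$, and $H\subset L^2$ is compact. Since $\Omega$ is connected, the global Poincar\'e inequality follows, and hence \eqref{S}.

In (b), part (a) gives \eqref{S}. So $D\approx1$ and $G\approx\rho^{2-n}$, and it suffices to prove \eqref{P} for $B=B(o,r)$ with $r\le D$. Let $a\ge2$ be large, $B'=2aB$ and $\mu=a^{-3}r^{-2}$. Let $f\ge0$ be bounded and supported in $B$, with $\int f=1$, and let $u=L^{-1}f$. Then $u\gtrsim r^{2-n}$ in $B$, and $u\le t:=C(ar)^{2-n}$ outside $aB$. The triangle inequality gives
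\[
\int_{B'}G(x,x')G(x',y)\,dx'\le C(ar)^2G(x,y).
\]
So $u'=\mu L^{-1}(u\chi_{B'})\le u/2$ for large $a$. We fix $a$ so large that also $z=(u-u'-t)^+\ge c_1r^{2-n}$ in $B$, with $c_1>0$.

Testing as in the first paragraph of the proof of Proposition~\ref{maxpr}, we get $-\Delta z+\mu z\le f$. Since $z$ and $f$ vanish outside $aB$, this holds against all nonnegative test functions in $W_1^2(B')$. Hence $z\le Rf$, where $R=(-\Delta+\mu)^{-1}$ is the Neumann resolvent of $B'$. It follows that the symmetric operator
\[
Pv=\mu Rv-c_1\mu r^{2-n}\chi_B\int_Bv
\]
on $L^2(B')$ preserves positivity. Therefore $\int vPv\le\int v^2P1$. Since $\mu R1=1$, this and the spectral theorem give
\[
c_1\mu r^{2-n}\abs B\int_B\abs{v-v_B}^2\le\int_{B'}v(v-\mu Rv)\le\frac1\mu\int_{B'}\abs{\nabla v}^2 .
\]
As $\abs B\approx r^n$, this is \eqref{P}.
\end{proof}

\subsection{On the weights and the assumption $\boldsymbol{q<\infty}$}
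Let $\Omega=\set{\abs x<\ell}$ have measure $1$. Given $m>0$, take $\mathbf A=I$, $\vec b=-\nabla\log m$, $\vec c=0$ and $d>0$. Then $Lm=dm$ and $L^*1=d$, so the maximum principle holds.

\begin{example}\label{exlog}
Let $m=\log(e\ell/\abs x)$ and $d=1/m$. This drift belongs to $L^n$ and is the one used in the counterexamples of \cite{KS19,KS23}. Here $\phi=m$. By Theorem~\ref{twosided}, $G(\cdot,y)$ is unbounded near the origin for almost every $y$. Also $w\ge\phi/T$ is unbounded. So, by Corollary~\ref{character}, the last assertion of Theorem~\ref{invertible} fails for $L^*$ when $p=\infty$.
\end{example}

\begin{example}
Fix distinct points $x_1,x_2\in\Omega$, and let $d=1$ and $m=\sum_{i=1}^2(\eps^2+\abs{x-x_i}^2)^{-n}$. Then $\abs{\vec b}\le2n\max_i\abs{x-x_i}^{-1}$, so $\vec b$ is bounded in $L^{n,\infty}$ as $\eps\to0$. Also $\phi^*=T=\delta=1$.

We have $m=\int G(\cdot,y)m(y)\,dy$, while $\norm m_{L^{n/(n-2),\infty}}/\norm m_1\to\infty$. Hence $\norm{\cN_G}_\infty\to\infty$, and Theorem~\ref{signed} fails for $q=\infty$.

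Next, $L^*v=-m^{-1}\dv(m\nabla v)+v$ is self-adjoint in $L^2(m\,dx)$. Let $1+\mu$ be its second eigenvalue, and let $v$ be a corresponding eigenfunction, which is bounded and nonconstant. Testing with disjointly supported cutoffs around $x_1$ and $x_2$ shows that $\mu\to0$ as $\eps\to0$. If \eqref{main} held uniformly in $\eps$, we would have $G(x,y)\ge c_1\phi(x)$ for a fixed $c_1>0$. Since $\int G(x,y)\,dx=\int\phi=1$ and $v(y)=(1+\mu)\int G(x,y)v(x)\,dx$, this would give
\[
\osc v\le(1+\mu)(1-c_1)\osc v,
\]
which is false for small $\eps$. So Theorem~\ref{twosided} also fails for $q=\infty$.
\end{example}

\end{document}
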